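\documentclass[letterpaper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\br}{\overline}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rad}{rad}

\title{A universal space for Gromov hyperbolic planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every Gromov hyperbolic planar graph of bounded degree embeds quasi-isometrically in hyperbolic $3$-space. This determines the optimal dimension in the Bonk--Schramm embedding theorem for planar graphs, with embeddings understood as quasi-isometric. In fact, all these graphs embed in a single planar graph, the Cayley graph of the free product of a surface group with $\Z$. We also settle the quasi-isometric form of Ulam's problem on universal planar graphs: if either the hyperbolicity or the degree bound is dropped, then no countable planar graph is universal.
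\end{abstract}
\maketitle

\section{Introduction}

Let $\delta>0$. A geodesic metric space is \textit{$\delta$-hyperbolic} if every side of every geodesic triangle lies in the closed $\delta$-neighborhood of the two remaining sides. It is \textit{Gromov hyperbolic} if this holds for some $\delta$. For $L\geq 1$, a map $\varphi\colon X\to Y$ between metric spaces is an \textit{$L$-quasi-isometric embedding} if
$$L^{-1}d_X(x,y)-L\leq d_Y(\varphi(x),\varphi(y))\leq Ld_X(x,y)+L$$
for all $x,y\in X$. It is a \textit{quasi-isometry} if, in addition, $Y$ lies within bounded distance of $\varphi(X)$. A geodesic space that embeds quasi-isometrically in a Gromov hyperbolic space is Gromov hyperbolic, quantitatively. We refer to \cite{BH} for these notions.

Graphs are assumed to be countable and connected, and each edge has length one. A graph is \textit{planar} if all of its finite subgraphs can be drawn in the plane without crossings. Bonk and Schramm showed that hyperbolic graphs can be realized inside the real hyperbolic spaces $\HH^n$. We state a consequence of their theorem.

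\begin{theorem}[{\cite[Theorem 1.1]{BS}}]\label{theorem:bs}
Every Gromov hyperbolic graph of bounded degree embeds quasi-isometrically in $\HH^n$ for some $n$.
\end{theorem}

The dimension $n$ depends on the graph. This is unavoidable in general, since each $\HH^n$ is itself quasi-isometric to a graph of bounded degree. The first problem that we study is whether one dimension suffices for all \textit{planar} graphs, and if so, which is the least one.

The second problem asks for a target that is itself a planar graph. Ulam asked whether some countable planar graph contains every countable planar graph as a subgraph, and Pach \cite{Pach} proved that none does; see \cite{HMSTW} for a strengthening. The answer depends on the notion of containment. It is affirmative for minors, by Diestel--K\"uhn \cite{DK}. For topological minors it is negative in general \cite{Krill,Lehner} and affirmative in the locally finite case \cite{Lehner}. We consider the version in which containment means quasi-isometric embedding. We do not know of a reference that poses either problem in exactly this form, or of an earlier solution.

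Let $\Sigma$ be the fundamental group of the closed orientable surface of genus two, and set
$$\Gamma=\Sigma*\Z.$$
We identify both groups with their Cayley graphs for the standard generators. Then $\Sigma$ is the graph of a tiling of $\HH^2$ by octagons, and $\Gamma$ consists of copies of $\Sigma$ joined by separating edges. In particular, $\Gamma$ is a Gromov hyperbolic planar graph of bounded degree. Our main theorem says that it contains all other such graphs.

\begin{theorem}\label{theorem:main}
Let $X$ be a $\delta$-hyperbolic planar graph of degree at most $\Delta$. Then $X$ admits $L$-quasi-isometric embeddings into $\HH^3$ and into $\Gamma$, where $L$ depends only on $\delta$ and $\Delta$.
\end{theorem}

No assumption is made on the faces or the ends of $X$. Since $L$ is uniform, the statement also has content for finite graphs, although we do not determine the best dependence of $L$ on $\delta$ and $\Delta$. The dimension $3$ is optimal. Indeed, the Gromov boundary of $\Gamma$ contains a circle as a proper subset, so it does not embed in the boundary of $\HH^2$.

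Neither hyperbolicity nor bounded degree alone suffices for the existence of a universal planar graph.

\begin{theorem}\label{theorem:ulam}
Let $U$ be a countable planar graph. Then each of the following classes contains a graph that does not embed quasi-isometrically in $U$.
\begin{enumerate}[label=\normalfont(\arabic*)]
\item Planar graphs of degree at most $5$ and of polynomial growth.
\item Locally finite Gromov hyperbolic planar graphs.
\end{enumerate}
\end{theorem}

Both theorems are proved in Section \ref{section:universal}. The earlier result closest to Theorem \ref{theorem:main} concerns a single plane. Mackay--MacManus--Spriano \cite[Theorem 3.2]{MMS} show that a complete Riemannian plane that is Gromov hyperbolic, visual, and of bounded geometry is quasi-isometric to $\HH^2$. General hyperbolic planar graphs have been studied through their separators by Kisfaludi-Bak et al.\ \cite{KMLWW} and by MacManus--Miraftab \cite{MM}. The geometric model available for them, as recorded in \cite{KMLWW}, is the high-dimensional one of Theorem \ref{theorem:bs}.

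The proof of Theorem \ref{theorem:main} passes through conformal geometry. For a domain $D\subsetneq\C$ we write $d_D(z)=\dist(z,\partial D)$. The \textit{quasihyperbolic metric} $k_D$ is the length metric with element $|dz|/d_D(z)$. For $A\geq1$, the domain is \textit{$A$-uniform} if any $z,w\in D$ are joined in $D$ by an \textit{$A$-uniform curve}. This is a curve of length at most $A|z-w|$ such that each of its points $p$ cuts off a subcurve, ending at $z$ or at $w$, of length at most $Ad_D(p)$. In this paper a \textit{circle domain} is a domain $D=\C\setminus K$, where $K$ is a non-empty compact set whose components are closed round disks or points. We first place finite graphs inside such domains, with constants that do not depend on the number of vertices.

\begin{theorem}\label{theorem:finite}
Let $X$ be a finite $\delta$-hyperbolic planar graph of degree at most $\Delta$. Then there exist an $A$-uniform circle domain $D$ and an $L$-quasi-isometric embedding of $X$ into $(D,k_D)$, where $A$ and $L$ depend only on $\delta$ and $\Delta$.
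\end{theorem}

This is shown in Section \ref{section:finite}, using Koebe's uniformization theorem and a result of Bonk--Heinonen--Koskela \cite{BHK}. The other half of the argument is given in Section \ref{section:domains}.

\begin{theorem}\label{theorem:domain}
Let $D$ be an $A$-uniform circle domain. Then $(D,k_D)$ admits $L$-quasi-isometric embeddings into $\HH^3$ and into $\Gamma$, where $L$ depends only on $A$.
\end{theorem}

As an application, we characterize the geodesic spaces that embed in $\Gamma$.

\begin{theorem}\label{theorem:characterization}
For a geodesic metric space $X$ the following are equivalent.
\begin{enumerate}[label=\normalfont(\arabic*)]
\item $X$ embeds quasi-isometrically in $\Gamma$.
\item $X$ is quasi-isometric to a Gromov hyperbolic planar graph of bounded degree.
\item $X$ is quasi-isometric to a planar graph and embeds quasi-isometrically in $\HH^3$.
\item $X$ is quasi-isometric to a planar graph and embeds quasi-isometrically in $\HH^n$ for some $n$.
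\end{enumerate}
\end{theorem}

\section{Uniform circle domains}\label{section:domains}

Throughout the section, $D=\C\setminus K$ is an $A$-uniform circle domain. The letter $C$ denotes positive constants that depend only on $A$ and may change from line to line. A \textit{disk of $K$} is a component of $K$ that is not a point. We write $\rad B$ for the radius of a component $B$.

We use the model $\HH^3=\C\times(0,\infty)$. With an absolute additive error, its metric is
\begin{align}\label{eq:hyperbolic}
d_{\HH}((z,r),(w,s))=2\log\frac{|z-w|+\max\{r,s\}}{\sqrt{rs}}+O(1).
\end{align}
It will be enough to construct embeddings of finite sets.

\begin{lemma}[Reduction to finite sets]\label{lemma:compactness}
Let $Z$ be $\HH^3$ or the vertex set of $\Gamma$. If every finite subset of a metric space $X$ admits an $L$-quasi-isometric embedding into $Z$, then so does $X$.
\end{lemma}
\begin{proof}
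Fix $x_0\in X$ and $z_0\in Z$. Since $Z$ is homogeneous, an embedding of a finite set containing $x_0$ can be normalized to send $x_0$ to $z_0$. Consider the compact space $\prod_{x\in X}\br B(z_0,Ld_X(x,x_0)+L)$. The required inequalities for the pairs $x,y\in X$ define closed subsets of this space with the finite intersection property. Any point in their intersection is the desired map.
\end{proof}

\subsection{Geometry of the complement}

Let $r>0$. Declare two points of $K$ equivalent if they are joined by a finite sequence in $K$ whose consecutive terms are at distance at most $r$. The equivalence classes are called \textit{$r$-clusters}. Each of them is compact and is a union of components of $K$.

\begin{prop}[Shape of clusters]\label{prop:clusters}
Let $a=8A^3$ and $r>0$.
\begin{enumerate}[label=\normalfont(\arabic*)]
\item\label{c1} If $B$ is a disk of $K$ with $\rad B>ar$, then every point of the $r$-cluster containing $B$ is within distance $ar$ of $B$.
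\item\label{c2} If $B,B'$ are distinct disks of $K$, then $\min\{\rad B,\rad B'\}\leq a\dist(B,B')$.
\item\label{c3} Let $x\in K$ and $T>0$. If every component of $K$ that meets $\br B(x,2ar)$ has radius at most $Tr$, then the $r$-cluster of $x$ is contained in $\br B(x,(3a+2T)r)$.
\end{enumerate}
\end{prop}

Apart from the value of the constant, part \ref{c2} is known in greater generality. See Gehring \cite[Lemma 3]{Gehring} for uniform domains and Karafyllia--Ntalampekos \cite[Theorem 2.2]{KN} for inner uniform domains. When $K$ has no disks, part \ref{c3} says that $K$ is uniformly disconnected; compare MacManus \cite{MacManus}. We derive all three parts from the next lemma.

\begin{lemma}\label{lemma:winding}
Let $x,y$ lie in the same $r$-cluster. If a closed curve $\gamma$ in $D$ has distance greater than $ar$ from both $x$ and $y$, then it has the same winding number around $x$ and $y$.
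\end{lemma}
\begin{proof}
We push $\gamma$ away from $K$. Set $s=Ar$. For each $z\in D$ there exists $z'\in D$ with $|z-z'|\leq 2As$ and $d_D(z')\geq 2s$. Indeed, $D$ is unbounded, so we may take the point at arclength $2As$ on an $A$-uniform curve from $z$ to a distant point.

Divide $\gamma$ into finitely many subcurves of diameter at most $s$, with division points $z_0,\dots,z_N=z_0$. Replace the subcurve from $z_i$ to $z_{i+1}$ with an $A$-uniform curve from $z_i'$ to $z_{i+1}'$, parametrized on the same interval. This gives a closed curve $\gamma'$. Each new subcurve has length at most $A(4A+1)s\leq 5A^2s$. Hence, for all $t$,
$$|\gamma(t)-\gamma'(t)|\leq s+2As+5A^2s\leq ar.$$
On a new subcurve, the points within arclength $s$ of an endpoint satisfy $d_D\geq s$, and the remaining points satisfy $d_D\geq s/A$. Thus, $\gamma'$ has distance at least $r$ from $K$.

The points $x,y$ are joined by a polygonal path that stays within distance $r/2$ of $K$. This path misses $\gamma'$, so $\gamma'$ has the same winding number around $x$ and $y$. Finally, the linear homotopy from $\gamma$ to $\gamma'$ avoids both points.
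\end{proof}

We also use Zoretti's theorem \cite[Corollary VI.3.11]{Whyburn}: if $F$ is a component of a compact set $E\subset\C$ and $\varepsilon>0$, then $F$ is enclosed by a Jordan curve that avoids $E$ and lies in the $\varepsilon$-neighborhood of $F$.

\begin{proof}[Proof of Proposition \ref{prop:clusters}]
For \ref{c1}, apply Zoretti's theorem to the component $B$ of $K$. The resulting curve $\gamma$ lies in $D$, encloses the center of $B$, and has distance greater than $ar$ from that center. A point $y$ with $\dist(y,B)>ar+\varepsilon$ is not enclosed by $\gamma$ and also has distance greater than $ar$ from $\gamma$. By Lemma \ref{lemma:winding}, $y$ is not in the cluster of $B$. Now let $\varepsilon\to0$.

For \ref{c2}, take $r=\dist(B,B')$, so that $B$ and $B'$ lie in one $r$-cluster. If $\rad B>ar$, then by \ref{c1} the disk $B'$ is contained in a round annulus of width $ar$. Hence $\rad B'\leq ar$.

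For \ref{c3}, let $F$ be the union of $\br B(x,2ar)$ and the components of $K$ that meet this ball. Every other component of $K$ has a relatively open and closed neighborhood in $K$ that misses the ball. Thus, $F$ is a component of $K\cup\br B(x,2ar)$, and $F\subset\br B(x,(2a+2T)r)$. Zoretti's theorem gives a Jordan curve in $D\cap B(x,(2a+2T)r+\varepsilon)$ that encloses $x$ and has distance at least $2ar$ from $x$. We conclude as in \ref{c1}.
\end{proof}

\subsection{Trees of planes}

We say that a graph $Y$ is a \textit{tree of planes} if it is built as follows. We are given disjoint graphs, called \textit{pieces}, each of which is a single vertex or a copy of $\Sigma$. The pieces are indexed by the vertices of a rooted tree. Every piece other than the root is joined to its parent by one edge, called its \textit{bridge}.

\begin{lemma}[Embedding of trees of planes]\label{lemma:tree}
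Let $Y$ be a tree of planes in which every vertex is an endpoint of at most $N$ bridges. Then there exists a map $\Phi$ from the vertices of $Y$ to the vertices of $\Gamma$ such that
$$d_Y(u,v)\leq d_\Gamma(\Phi(u),\Phi(v))\leq (N+2)d_Y(u,v)$$
for all $u,v$.
\end{lemma}
\begin{proof}
Let $t$ generate the factor $\Z$, and let $c$ be a standard generator of $\Sigma$. Identify each piece with $\{1\}$ or $\Sigma$, so that its own bridge, if it has one, ends at $1$. On a piece $P$ we set $\Phi(s)=g_Ps$, where $g_P\in\Gamma$ is defined inductively. For the root we take $g_P=1$. If $P_1,\dots,P_k$ are the children attached at a vertex $v$, we take $g_{P_i}=\Phi(v)tc^it$. Since $k\leq N$, the upper bound follows.

Let $P$ be the last common ancestor of the pieces of $u$ and $v$. We can write
\begin{align*}
\Phi(u)&=g_Ps_0(tc^{i_1}t)s_1\cdots(tc^{i_p}t)s_p,\\
\Phi(v)&=g_Ps_0'(tc^{j_1}t)s_1'\cdots(tc^{j_q}t)s_q',
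\end{align*}
with $p,q\geq0$ and $s_k,s_k'\in\Sigma$. Since every bridge separates $Y$, we have
$$d_Y(u,v)=p+q+|s_0^{-1}s_0'|+\sum_{k=1}^p|s_k|+\sum_{k=1}^q|s_k'|,$$
where $|\cdot|$ is the word length. In $\Phi(u)^{-1}\Phi(v)$ a letter $t^{-1}$ can cancel a letter $t$ only when $p,q\geq1$ and $s_0=s_0'$. In that case $i_1\neq j_1$, and the middle of the word reduces to $t^{-1}c^{j_1-i_1}t$, after which there is no further cancellation. The normal form in a free product now gives the lower bound.
\end{proof}

\subsection{Embedding of uniform circle domains}

\begin{proof}[Proof of Theorem \ref{theorem:domain}]
For $z,w\in D$ let
$$j_D(z,w)=\log\left(1+\frac{|z-w|}{\min\{d_D(z),d_D(w)\}}\right).$$
In an $A$-uniform domain we have $j_D\leq k_D\leq Cj_D$; see \cite{GO} and \cite[Chapter 2]{BHK}. Since $|d_D(z)-d_D(w)|\leq|z-w|$, formula \eqref{eq:hyperbolic} gives
$$j_D(z,w)-C\leq d_{\HH}((z,d_D(z)),(w,d_D(w)))\leq 2j_D(z,w)+C.$$
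Thus, $z\mapsto(z,d_D(z))$ is the required embedding into $\HH^3$.

By Lemma \ref{lemma:compactness}, it remains to embed a given finite subset of $D$ into $\Gamma$. After a dilation we assume that $\diam K\leq1$ and that $d_D\leq1$ on this subset. Set $r_n=2^{-n}$ and
$$\mathcal C=\{(x,r_n):x\in\partial K,\ n\geq0\}\subset\HH^3.$$
If $d_D(z)\leq1$, then $(z,d_D(z))$ is within an absolute distance of $\mathcal C$. By Lemma \ref{lemma:tree}, it suffices to construct a $C$-quasi-isometric embedding $\pi$ of $\mathcal C$ into a tree of planes $Y$ with at most $C$ bridges at each vertex. We abbreviate $\pi(x,r_n)$ to $\pi_n(x)$.

\medskip
\noindent\textbf{Free and attached clusters.}
Let $a$ be as in Proposition \ref{prop:clusters}, and set $b=2a^2$ and $T=3ab^2$. We refer to $r_n$-clusters as clusters of \textit{level} $n$. Clusters of different levels are regarded as different objects, even if they coincide as sets. For a disk $B$ of $K$, let $n_B\geq1$ be the least $n$ with $\rad B>Tr_n$. Note that $\rad B\leq2Tr_{n_B}$.

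A cluster $Q$ of level $n$ is \textit{attached} to $B$ if $n\geq n_B$ and $\dist(Q,B)\leq2ar_n$. In that case $Q\cup B$ lies in one $2ar_n$-cluster, so Proposition \ref{prop:clusters}\ref{c1} gives
\begin{align}\label{eq:attached}
\dist(x,B)\leq br_n\quad\textrm{for all $x\in Q$.}
\end{align}
Since $T>2ab$, Proposition \ref{prop:clusters}\ref{c2} shows that a cluster is attached to at most one disk. A cluster that is attached to no disk is \textit{free}. By Proposition \ref{prop:clusters}\ref{c3}, a free cluster of level $n$ has diameter at most $Cr_n$. The only cluster of level $0$ is $K$, and it is free.

\medskip
\noindent\textbf{Construction of $Y$.}
We define the pieces together with a map $\iota$ from their vertices to $\HH^3$. Each free cluster $Q$ of level $n$ is a piece with one vertex. We choose $x_Q\in Q\cap\partial K$ and set $\iota(Q)=(x_Q,r_n)$. For each disk $B$ of $K$ we take a copy $Y_B$ of $\Sigma$ and choose $x_B\in\partial B$. On $Y_B$ we let $\iota$ be a fixed quasi-isometry $\Sigma\to\HH^2$, followed by an isometry onto the hemisphere $P_B\subset\HH^3$ bounded by $\partial B$.

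Let $x\in\partial K$, and let $Q$ be its cluster of level $n$. If $Q$ is free, set $\pi_n(x)=Q$. If $Q$ is attached to $B$, let $\pi_n(x)$ be a vertex of $Y_B$ whose image under $\iota$ is closest to $(x,r_n)$. In both cases,
\begin{align}\label{eq:inverse}
d_{\HH}(\iota(\pi_n(x)),(x,r_n))\leq C.
\end{align}
In the first case this follows from $\diam Q\leq Cr_n$. In the second case $x$ is not an interior point of $B$, so by \eqref{eq:attached} it is within distance $br_n$ of $\partial B$. Since $r_n<\rad B$, the point $(x,r_n)$ is within distance $C$ of $P_B$.

The bridge of a free cluster $Q$ of level $n\geq1$ joins $Q$ to $\pi_{n-1}(x_Q)$. The bridge of $Y_B$ joins $\pi_{n_B}(x_B)\in Y_B$ to $\pi_{n_B-1}(x_B)$. Give a free cluster the rank equal to its level, and give $Y_B$ the rank $n_B$. The piece containing $\pi_n(x)$ has rank at most $n$. Hence the bridge of each piece leads to a piece of smaller rank, and the resulting graph $Y$ is a tree of planes whose root is the cluster of level $0$.

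Mark the bridge of $Q$ with the point $(x_Q,r_n)$ and the bridge of $Y_B$ with the point $(x_B,r_{n_B})$. By \eqref{eq:inverse}, $\iota$ sends both endpoints of a bridge within distance $C$ of its mark. Therefore, $\iota$ is $C$-Lipschitz. For fixed $n$, the points $x_Q$ of level $n$ have mutual distances at least $r_n$. The same holds for the points $x_B$ with $n_B=n$, by Proposition \ref{prop:clusters}\ref{c2}. So a ball of radius $C$ in $\HH^3$ contains the marks of boundedly many bridges, and each vertex of $Y$ is an endpoint of at most $C$ bridges.

\medskip
\noindent\textbf{Distance estimates.}
Since $\iota$ is Lipschitz, \eqref{eq:inverse} yields
$$d_{\HH}((x,r_n),(y,r_m))\leq Cd_Y(\pi_n(x),\pi_m(y))+C.$$
We must prove the reverse inequality,
\begin{align}\label{eq:reverse}
d_Y(\pi_n(x),\pi_m(y))\leq Cd_{\HH}((x,r_n),(y,r_m))+C.
\end{align}
It holds whenever $\pi_n(x)$ and $\pi_m(y)$ lie in the same piece, by \eqref{eq:inverse} and the choice of $\iota$. We claim that
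\begin{align}\label{eq:vertical}
d_Y(\pi_n(x),\pi_{n-1}(x))\leq C\quad\textrm{for $x\in\partial K$ and $n\geq1$.}
\end{align}
Let $Q$ be the cluster of $x$ of level $n$.

\medskip
\noindent\textbf{Case 1:} $Q$ is free. Then $\pi_n(x)$ is adjacent to $\pi_{n-1}(x_Q)$. The points $x,x_Q$ have the same cluster of level $n-1$, so $\pi_{n-1}(x)$ and $\pi_{n-1}(x_Q)$ lie in the same piece. Since $|x-x_Q|\leq Cr_n$, we obtain \eqref{eq:vertical}.

\medskip
\noindent\textbf{Case 2:} $Q$ is attached to $B$ and $n>n_B$. Then the cluster of $x$ of level $n-1$ is also attached to $B$. Both vertices lie in $Y_B$, and \eqref{eq:vertical} follows.

\medskip
\noindent\textbf{Case 3:} $Q$ is attached to $B$ and $n=n_B$. Here $|x-x_B|\leq Cr_n$, so $\pi_n(x)$ is within distance $C$ of $\pi_n(x_B)$, which is adjacent to $\pi_{n-1}(x_B)$. It remains to compare $\pi_{n-1}(x_B)$ with $\pi_{n-1}(x)$.

Choose an integer $k$ with $b\leq2^k<2b$, and let $l=\max\{n-k,0\}$. By \eqref{eq:attached}, the points $x$ and $x_B$ have the same cluster of level $l$. We show that their clusters of level $j$ are free for $l\leq j<n$. If one of them were attached to a disk $B'$, then $B'\neq B$ because $j<n_B$, and \eqref{eq:attached} would give
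$$\dist(B,B')\leq br_n+br_j\leq3b^2r_n.$$
Both radii exceed $Tr_n=3ab^2r_n$, so this contradicts Proposition \ref{prop:clusters}\ref{c2}. Hence $\pi_l(x)=\pi_l(x_B)$. Applying Case 1 at most $k$ times to each of $x$ and $x_B$, we obtain \eqref{eq:vertical}.

\medskip
Finally, given $(x,r_n),(y,r_m)\in\mathcal C$, let $j\geq0$ be the largest integer with $j\leq\min\{n,m\}$ and $|x-y|\leq r_j$. Then $\pi_j(x)$ and $\pi_j(y)$ lie in the same piece and are within distance $C$ of each other. By \eqref{eq:vertical},
$$d_Y(\pi_n(x),\pi_m(y))\leq C(n+m-2j+1).$$
On the other hand, $|x-y|+\max\{r_n,r_m\}\geq r_j/2$. So \eqref{eq:hyperbolic} bounds the hyperbolic distance below by $(n+m-2j)\log2-C$. This proves \eqref{eq:reverse}.
\end{proof}

\section{Uniformization of finite planar graphs}\label{section:finite}

\subsection{Hyperbolic triangulations}

We say that a graph has the \textit{$N$-shortcut property} if every closed walk of positive length, read cyclically, contains a subwalk of length at most $N$ that is not a geodesic. We use the following standard criterion.

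\begin{theorem}[{\cite[III.H.2.6, III.H.2.9]{BH}}]\label{theorem:dehn}
A graph is Gromov hyperbolic if and only if it has the $N$-shortcut property for some $N$, quantitatively.
\end{theorem}

For the sufficiency, note that repeated shortening fills a closed walk of length $\ell$ with at most $\ell$ loops of length at most $2N$. This is the linear isoperimetric inequality required in \cite[III.H.2.9]{BH}.

\begin{prop}[Filling of faces]\label{prop:triangulation}
Let $X$ be a finite $\delta$-hyperbolic planar graph of degree at most $\Delta$, with at least one edge and without loops or multiple edges. Then there exists a triangulated surface $S$, homeomorphic to a sphere with finitely many punctures, whose $1$-skeleton $G$ has the following properties.
\begin{enumerate}[label=\normalfont(\roman*)]
\item $G$ has no loops and has degree at most $\max\{7,4\Delta\}$.
\item $X$ is a subgraph of $G$, and $d_G=d_X$ on the vertices of $X$.
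\item $G$ is $\delta'$-hyperbolic, where $\delta'$ depends only on $\delta$.
\end{enumerate}
\end{prop}
\begin{proof}
Draw $X$ on the sphere. Each face is an open disk bounded by a closed walk of some length $\ell\geq2$. For this face we take a triangulated half-infinite cylinder with vertices $(n,j)$, where $n\geq0$ and $j\in\Z/2^n\ell\Z$. We call $n$ the level. The vertex $(n,j)$ is joined to $(n,j+1)$ and to the three vertices $(n+1,j')$ with $|j'-2j|\leq1$. These edges divide the band between two consecutive levels into triangles. We remove the face and glue level $0$ of the cylinder along its boundary walk. Doing this for every face gives $S$.

A new vertex has degree at most $7$, and a vertex of $X$ receives three new edges for each corner of a face at that vertex. This gives (i). The maps $(n,j)\mapsto(0,\lfloor j/2^n\rfloor)$ define a $1$-Lipschitz retraction of the vertices of $G$ onto those of $X$, which gives (ii).

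For (iii) we verify the shortcut property. A closed walk in $X$ has a shortcut by Theorem \ref{theorem:dehn}. A closed walk of length at most $9$ is itself a short subwalk that is not a geodesic. Consider any other closed walk, and let $n\geq1$ be the highest level that it visits.

Suppose that two vertices are joined by $k$ edges in level $n$, and choose a neighbor of each in level $n-1$. By construction, these neighbors are joined by at most $(k+2)/2$ edges in level $n-1$. Hence $8$ consecutive edges in level $n$ can be replaced with a path of length at most $1+5+1=7$. If the walk has no $8$ consecutive edges in level $n$, then at some point it enters that level, follows $k\leq7$ edges, and leaves. This subwalk has length $k+2\leq9$, while its endpoints have distance at most $(k+2)/2$. Now Theorem \ref{theorem:dehn} gives (iii).
\end{proof}

\subsection{Uniformization by circle domains}

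We need the Euclidean form of a result of Bonk--Heinonen--Koskela.

\begin{theorem}\label{theorem:bhk}
If $D$ is a circle domain and $(D,k_D)$ is $\delta$-hyperbolic, then $D$ is $A$-uniform, where $A$ depends only on $\delta$.
\end{theorem}
\begin{proof}
When hyperbolicity and uniformity are both defined with the spherical metric, this follows from \cite[Proposition 7.12]{BHK}; see \cite[Proposition 4.7]{KN} for this formulation. If $0,\infty\notin D$, then the Euclidean and spherical quasihyperbolic metrics of $D$ are comparable with absolute constants \cite[Lemma 4.2]{KN}. Since $k_D$ is invariant under similarities, every similar copy of $D$ that omits $0$ is $A_0$-uniform in the spherical metric, where $A_0$ depends only on $\delta$.

Given $z,w\in D$, apply a similarity so that $0\notin D$ and $|z|,|w|\leq(100A_0)^{-1}$. A spherical $A_0$-uniform curve from $z$ to $w$ then stays in the unit disk. There the spherical length element is between $|dz|$ and $2|dz|$. Moreover, the spherical distance to the boundary is at most $2d_D$. So this curve is $2A_0$-uniform in the Euclidean metric.
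\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:finite}]
All constants in this proof depend only on $\delta$ and $\Delta$. We may discard loops and repeated edges, and assume that $X$ has an edge. Let $S$ and $G$ be as in Proposition \ref{prop:triangulation}, and let $V$ be the vertex set of $G$. We make every triangle Euclidean and equilateral with side length $1$. This turns $S$ into a Riemann surface of genus zero with finitely many ends.

By Koebe's theorems \cite[Chapter III]{AS}, \cite{Koebe}, there exists a conformal map $f$ from $S$ onto a domain in the Riemann sphere whose complement is a finite union of disjoint closed round disks and points. We fix $v_0\in V$ and normalize $f$ so that $f(v_0)=\infty$. Since $V$ is closed and discrete in $S$, the set
$$D=f(S\setminus V)$$
is a circle domain. We describe its quasihyperbolic metric in terms of $G$.

\medskip
\noindent\textbf{The length element.}
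For a point $x$ of a triangle, let $v(x)$ be a closest vertex of that triangle, and let $\rho(x)\leq1/\sqrt3$ be the distance to it. Denote by $|dx|$ the flat length element of $S$. We claim that on $S\setminus V$,
\begin{align}\label{eq:density}
C^{-1}\frac{|dx|}{\rho(x)}\leq\frac{|df(x)|}{d_D(f(x))}\leq C\frac{|dx|}{\rho(x)}.
\end{align}

Let $v\in V$ have degree $m$. The sectors of radius $\sqrt3/2$ at $v$, taken in the triangles around $v$, form an open cone $U_v$ of angle $m\pi/3$ that contains no other vertex. There is a conformal coordinate $\zeta$ from $U_v$ onto the unit disk with $|\zeta|=(2t/\sqrt3)^{6/m}$, where $t$ is the distance from the apex. At the points $x$ with $v(x)=v$ we have
$$|\zeta|\leq(2/3)^{6/m}\leq1-C^{-1}\quad\textrm{and}\quad\frac{|d\zeta|}{|\zeta|}=\frac6m\frac{|dx|}{\rho(x)}.$$
The univalent function $h=f\circ\zeta^{-1}$ maps the punctured unit disk into $D$. By Koebe's one-quarter theorem, at these points
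$$\frac{|h'(\zeta)|}{d_D(h(\zeta))}\leq\frac4{\min\{|\zeta|,1-|\zeta|\}}\leq\frac C{|\zeta|}.$$
If $v\neq v_0$, set $p=f(v)$ and $g=h-p$. If $v=v_0$, choose any $p\in\C\setminus D$ and set $g=1/(h-p)$. In both cases $g$ is holomorphic and univalent in the unit disk, and $g(0)=0$. The distortion theorem \cite[Theorem 2.7]{Duren} gives
$$\frac{|h'(\zeta)|}{d_D(h(\zeta))}\geq\frac{|h'(\zeta)|}{|h(\zeta)-p|}=\left|\frac{g'(\zeta)}{g(\zeta)}\right|\geq\frac{1-|\zeta|}{|\zeta|(1+|\zeta|)}\geq\frac1{C|\zeta|}.$$
This proves \eqref{eq:density}.

\medskip
\noindent\textbf{Comparison with the graph.}
Equip $S\setminus V$ with the length element $|dx|/\rho(x)$. Near a vertex of degree $m$, the set $\{\rho\leq1/4\}$ is then a half-infinite flat cylinder of circumference $m\pi/3$. Let $G^+$ be the graph obtained by attaching a ray at every vertex of $G$. Define $F\colon S\setminus V\to G^+$ by sending $x$ to the point at height $\max\{0,-\log(4\rho(x))\}$ on the ray at $v(x)$.

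Suppose that $x,y$ are joined by a path of length at most $1/4$ in this metric. Its flat length is less than $1/4<\sqrt3/2-1/\sqrt3$, so it stays in $U_{v(x)}$. Thus, $v(x)$ and $v(y)$ are equal or adjacent. Also, $\log\rho$ varies by at most $1/4$ along the path. If $v(x)\neq v(y)$, the path contains a point with $\rho\geq1/2$, so both heights vanish. In either case $d_{G^+}(F(x),F(y))\leq1$.

Conversely, the image of $F$ is the union of the rays. By the degree bound, $d_{G^+}(F(x),F(y))\leq1$ implies that $x$ and $y$ are within distance $C$. Subdividing paths, we conclude that $F$ is a quasi-isometry with controlled constants.

By \eqref{eq:density}, $(D,k_D)$ is quasi-isometric to $G^+$, quantitatively. The graph $G^+$ is hyperbolic with the same constant as $G$, and it contains the vertices of $X$ isometrically. Hence $X$ embeds quasi-isometrically in $(D,k_D)$, and $D$ is uniform by Theorem \ref{theorem:bhk}.
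\end{proof}

\section{Universal planar graphs}\label{section:universal}

\subsection{Proofs of Theorems \ref{theorem:main} and \ref{theorem:characterization}}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
We may assume that $\delta$ is an integer. Fix a vertex $o$. For an integer $R\geq\delta$, let $X_R$ be the finite planar graph induced on the vertices within distance $R$ of $o$.

Let $x,y$ be vertices of $X_R$. Moving at most $\delta$ steps towards $o$, we reach vertices $x',y'$ within distance $R-\delta$ of $o$. By hyperbolicity, applied to a triangle with vertices $o,x',y'$, a geodesic of $X$ from $x'$ to $y'$ lies in $X_R$. Therefore,
$$d_X(x,y)\leq d_{X_R}(x,y)\leq d_X(x,y)+4\delta.$$
In particular, $X_R$ is hyperbolic with a constant that depends only on $\delta$. By Theorems \ref{theorem:finite} and \ref{theorem:domain}, $X_R$ embeds quasi-isometrically in $\HH^3$ and in $\Gamma$, with constants that depend only on $\delta$ and $\Delta$. Every finite subset of $X$ lies in some $X_R$, so Lemma \ref{lemma:compactness} completes the proof.
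\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:characterization}]
By Theorem \ref{theorem:main}, (2) implies (1) and (3). Clearly, (3) implies (4).

Assume (1), and let $\varphi$ be an $L$-quasi-isometric embedding of $X$ into the vertex set of $\Gamma$. Let $Y$ be the subgraph induced on the vertices within distance $2L$ of $\varphi(X)$. Dividing a geodesic of $X$ into segments of length at most $1$, we see that $Y$ is connected and that
$$d_\Gamma(\varphi(x),\varphi(y))\leq d_Y(\varphi(x),\varphi(y))\leq2L(d_X(x,y)+1).$$
So $X$ is quasi-isometric to the planar graph $Y$, which has bounded degree and embeds quasi-isometrically in $\Gamma$. This gives (2).

Assume (4). We may suppose that $X$ is a planar graph; it is then Gromov hyperbolic. Choose $R\geq1$ so that vertices at distance at least $R$ have images at distance at least $1$ in $\HH^n$. Let $Z$ be a maximal set of vertices with mutual distances at least $R$. Assign each vertex to a closest point of $Z$, breaking ties by a fixed enumeration of $Z$. The resulting cells are connected and have diameter at most $2R$. Contracting them and discarding loops and repeated edges gives a planar graph quasi-isometric to $X$. Centers of adjacent cells are within distance $2R+1$ of each other. Hence the neighbors of a cell give $1$-separated points in a ball of fixed radius in $\HH^n$, and their number is bounded. This gives (2).
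\end{proof}

\subsection{Rigidity of embedded planes}

We turn to Theorem \ref{theorem:ulam}. Like the theorem of Pach \cite{Pach}, it comes from comparing an uncountable family of rigid graphs with a countable host.

Let $m=(m_n)_{n\in\Z}$ be a sequence of positive integers. The graph $G_m$ has vertices $(n,j)\in\Z^2$, and we call $n$ the \textit{level} and $j$ the \textit{index}. The vertex $(n,j)$ is joined to $(n,j+1)$ and to its \textit{parent} $(n-1,\lfloor j/m_n\rfloor)$. This graph is locally finite. It is planar because the parent map preserves the order of the indices.

\begin{prop}[Rigidity]\label{prop:rigidity}
For each $L\geq1$ there exists $R(L)$ with the following property. Let $\varphi\colon G_m\to U$ and $\psi\colon G_{m'}\to U$ be $L$-quasi-isometric embeddings between vertex sets, where $U$ is a planar graph. If their images have two common vertices at distance greater than $R(L)$, then $G_m$ and $G_{m'}$ are quasi-isometric.
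\end{prop}

We first introduce grid coordinates near a vertex $x$ of $G_m$. Let $n_x$ be its level, and let $s\geq1$ be an integer. For a vertex $u$ of level $n\geq n_x-5s$, let $i(u)$ be the index of its ancestor in level $n_x-5s$, and set
$$\Theta(u)=(i(u)-i(x),\,n-n_x)\in\Z^2.$$
Adjacent vertices have equal or adjacent images in the square grid. The fibers of $\Theta$ are paths, and every grid edge in the image half-plane is the image of an edge. Thus, a grid path can be lifted with any prescribed endpoints in the appropriate fibers.

Put $h(u)=\min\{\|\Theta(u)\|_\infty,5s\}$, and put $h(u)=5s$ where $\Theta$ is not defined. Then $h$ is $1$-Lipschitz and $h(x)=0$. We record three properties.
\begin{enumerate}[label=(G\arabic*)]
\item\label{g1} If $h(u)\leq4s$, then $d(x,u)\leq18s$.
\item\label{g2} If $h(u),h(v)\leq4s$ and $\|\Theta(u)-\Theta(v)\|_1\geq s$, then $d(u,v)\geq s$.
\item\label{g3} The set $\{h\geq4s\}$ is connected. In particular, two vertices at distance greater than $18s$ from $x$ can be joined by a path that stays at distance at least $4s$ from $x$.
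\end{enumerate}
For \ref{g1}, travel through level $n_x-5s$, which takes at most $5s+4s+9s$ steps. For \ref{g2}, note that a path of length less than $s$ starting at $u$ stays in the domain of $\Theta$. For \ref{g3}, the set $\{h=4s\}$ is the preimage of the boundary of a square, so it is connected. Any excursion of a path into $\{h<4s\}$ can be rerouted along it.

Given an $L$-quasi-isometric embedding $\varphi\colon G_m\to U$ between vertex sets, we extend it by sending each edge to a geodesic of $U$. Such a geodesic has length at most $2L$, so it stays within distance $L$ of its endpoints. Let $W$ be the subgraph of $U$ formed by these geodesics.

\begin{lemma}[Small attachments]\label{lemma:attachments}
Suppose that $U$ is planar. Let $P$ be a component of the graph obtained from $U$ by deleting the vertices of $W$. Then the set of vertices of $W$ adjacent to $P$ has diameter at most $R_0(L)$ in $U$.
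\end{lemma}
\begin{proof}
Let $s=\lceil10L^2\rceil$. Vertices of $G_m$ at distance at least $s$ have images at distance at least $9L$. Let $u,u'\in W$ be adjacent to $P$, and choose vertices $x,y$ with $d_U(\varphi(x),u)\leq L$ and $d_U(\varphi(y),u')\leq L$. It suffices to show that $d(x,y)\leq18s$.

Suppose otherwise, and use the coordinates $\Theta$ at $x$. We construct a continuous map from the complete graph $K_5$ into a finite subgraph of $U$ such that any two edges without a common endpoint have disjoint images. This is impossible in the plane, by the van Kampen--Flores theorem \cite[Theorem 5.1.1]{Matousek}.

Consider the grid points
$$p=(0,0),\quad a_1=(2s,0),\quad a_2=(0,2s),\quad a_3=(-2s,0),\quad q=(0,4s).$$
Represent the triangle $a_1a_2a_3$ by the boundary of the square $[-2s,2s]^2$. Represent the three edges $pa_i$ and the edge $a_2q$ by segments. Represent $a_1q$ by the polygonal path through $(4s,0)$ and $(4s,4s)$, and $a_3q$ by its mirror image. This draws all edges of $K_5$ except $pq$, and edges without a common endpoint have distance at least $2s$.

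Lift this drawing to $G_m$, with $p$ lifted to $x$, and apply $\varphi$. By \ref{g2}, edges without a common endpoint have disjoint images in $U$.

It remains to draw $pq$ so that it avoids the image of the triangle. Follow a geodesic from $\varphi(x)$ to $u$, a path through $P$ to $u'$, and a geodesic to $\varphi(y)$. Then follow the image of a path in $\{h\geq4s\}$ from $y$ to the lift of $q$; such a path exists by \ref{g1} and \ref{g3}. The lifted triangle lies in $\{h=2s\}$, so it has distance at least $2s$ from $x$ and from $\{h\geq4s\}$. Its image lies in $W$ and hence misses $P$. Thus, the curve just described avoids that image, and we have a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rigidity}]
Extend both maps to the edges as above, and let $W$ be the image of $\varphi$. Set $s=\lceil L(R_0(L)+3L)\rceil$ and $R(L)=36sL+L$. Let $\psi(z_1),\psi(z_2)$ be the two common vertices.

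Let $z$ be a vertex of $G_{m'}$ with $\psi(z)\notin W$. Let $P$ be the component containing $\psi(z)$, as in Lemma \ref{lemma:attachments}, and let $E$ be the set of its neighbors in $W$. The image of every path from $z$ to $z_1$ or $z_2$ meets $E$. So every such path contains a vertex of the set
$$Z=\{x:\dist(\psi(x),E)\leq L\}.$$
By Lemma \ref{lemma:attachments}, $\diam Z\leq s$. Fix $x\in Z$.

By the choice of $R(L)$, one of $z_1,z_2$ has distance greater than $18s$ from $x$. If $z$ also did, then \ref{g3} would give a path between them that avoids $Z$. Hence $d(z,x)\leq18s$, and $\dist(\psi(z),W)\leq18sL+2L$.

We have shown that the image of $\psi$ lies within bounded distance of the image of $\varphi$. By symmetry, the two images have finite Hausdorff distance, so $G_m$ and $G_{m'}$ are quasi-isometric.
\end{proof}

\subsection{Proof of Theorem \ref{theorem:ulam}}

\begin{proof}[Proof of Theorem \ref{theorem:ulam}]
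For each graph $G_m$ that embeds quasi-isometrically in $U$, choose an embedding between vertex sets with an integer constant $L$. Choose also two vertices $u_1,u_2$ of the image at distance greater than $R(L)$. There are only countably many triples $(L,u_1,u_2)$. By Proposition \ref{prop:rigidity}, the graphs $G_m$ that embed in $U$ fall into countably many quasi-isometry classes. It remains to find uncountably many quasi-isometry classes among the graphs $G_m$ of each of the two kinds in the statement.

For integers $r,s\geq1$, let $N_s(r)$ be the largest number of vertices with mutual distances at least $s$ in the ball of radius $r$ around $(0,0)$. Put $M_n=m_1\cdots m_n$. For each $s$ there exists $c(s)>0$ such that for all large $r$,
\begin{align}\label{eq:growth}
c(s)r^2M_{\lfloor r/8\rfloor}\leq N_s(r)\leq(2r+1)^2\prod_{n=-r+1}^rm_n.
\end{align}
For the upper bound, a vertex of the ball has level in $[-r,r]$, and its ancestor in level $-r$ has index in $[-r,r]$.

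For the lower bound, consider the levels $n\in[r/4,r/2]$ that are divisible by $s$. In these levels, all descendants of the vertices $(0,i)$ with $0\leq i\leq r/2$ lie in the ball. For each such $n$, consider the descendants in level $n-s$ whose index is divisible by $s$, and select one descendant of each of them in level $n$. This selects at least $rM_{n-s}/(2s)$ vertices in level $n$. The argument for \ref{g2} shows that the selected vertices of one level have mutual distances at least $s$, and the chosen levels differ by at least $s$. This proves \eqref{eq:growth}.

If $G_m$ and $G_{m'}$ are quasi-isometric, then there exist integers $s,C$ such that $N_s(r)$, computed in $G_m$, is at most $N_1(Cr)$, computed in $G_{m'}$, for all $r$. The same holds with the roles reversed. We now consider two families, indexed by $\alpha\in(0,1)$.

For (1), let $m_n=1$ for $n\leq1$, and choose the remaining terms so that $M_n=2^{\lfloor\alpha\log_2n\rfloor}$. Then $m_n\in\{1,2\}$, so $G_m$ has degree at most $5$. By \eqref{eq:growth}, $N_s(r)$ is comparable to $r^{2+\alpha}$ for each fixed $s$. Hence these graphs have polynomial growth, and no two of them are quasi-isometric.

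For (2), let $m_n=2$ for $n\leq0$ and $m_n=2^{\lceil n^\alpha\rceil}$ for $n\geq1$. By \eqref{eq:growth}, $\log N_s(r)$ is comparable to $r^{1+\alpha}$ for fixed $s$ and large $r$. So no two of these graphs are quasi-isometric.

Finally, we check that the graphs of the second family have the $7$-shortcut property. Since $m_n\geq2$, the endpoints of $6$ consecutive edges in one level can be joined through their parents by at most $5$ edges. Consider a closed walk of length greater than $7$ that has no $6$ consecutive edges in one level. It enters its highest level, follows $k\leq5$ edges, and leaves. This subwalk has length $k+2\leq7$, and its endpoints have distance at most $k$. By Theorem \ref{theorem:dehn}, these graphs are Gromov hyperbolic.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} L.~V. Ahlfors and L.~Sario, \textit{Riemann surfaces}, Princeton University Press, Princeton, 1960.

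\bibitem{BHK} M.~Bonk, J.~Heinonen, and P.~Koskela, \textit{Uniformizing Gromov hyperbolic spaces}, Ast\'erisque \textbf{270} (2001).

\bibitem{BS} M.~Bonk and O.~Schramm, \textit{Embeddings of Gromov hyperbolic spaces}, Geom. Funct. Anal. \textbf{10} (2000), 266--306.

\bibitem{BH} M.~R. Bridson and A.~Haefliger, \textit{Metric spaces of non-positive curvature}, Springer, Berlin, 1999.

\bibitem{DK} R.~Diestel and D.~K\"uhn, \textit{A universal planar graph under the minor relation}, J. Graph Theory \textbf{32} (1999), 191--206.

\bibitem{Duren} P.~L. Duren, \textit{Univalent functions}, Springer, New York, 1983.

\bibitem{Gehring} F.~W. Gehring, \textit{Injectivity of local quasi-isometries}, Comment. Math. Helv. \textbf{57} (1982), 202--220.

\bibitem{GO} F.~W. Gehring and B.~G. Osgood, \textit{Uniform domains and the quasi-hyperbolic metric}, J. Analyse Math. \textbf{36} (1979), 50--74.

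\bibitem{HMSTW} T.~Huynh, B.~Mohar, R.~\v S\'amal, C.~Thomassen, and D.~R. Wood, \textit{Universality in minor-closed graph classes}, arXiv:2109.00327.

\bibitem{KN} C.~Karafyllia and D.~Ntalampekos, \textit{Uniformization of Gromov hyperbolic domains by circle domains}, Duke Math. J. Statements are numbered as in the arXiv preprint of 2024.

\bibitem{KMLWW} S.~Kisfaludi-Bak, J.~Masa\v r\'ikov\'a, E.~J. van Leeuwen, B.~Walczak, and K.~W\c{e}grzycki, \textit{Separator theorem and algorithms for planar hyperbolic graphs}, arXiv:2310.11283.

\bibitem{Koebe} P.~Koebe, \textit{Abhandlungen zur Theorie der konformen Abbildung. VI}, Math. Z. \textbf{7} (1920), 235--301.

\bibitem{Krill} T.~Krill, \textit{Universal graphs for the topological minor relation}, J. Graph Theory \textbf{104} (2023).

\bibitem{Lehner} F.~Lehner, \textit{Universal planar graphs for the topological minor relation}, Combinatorica \textbf{44} (2024).

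\bibitem{MMS} J.~M. Mackay, J.~P. MacManus, and D.~Spriano, \textit{Almost planar finitely presented groups}, arXiv:2605.03040.

\bibitem{MM} J.~P. MacManus and B.~Miraftab, \textit{Separation profiles of hyperbolic planar and apex-minor-free graphs}, arXiv:2607.07809.

\bibitem{MacManus} P.~MacManus, \textit{Catching sets with quasicircles}, Rev. Mat. Iberoamericana \textbf{15} (1999), 267--277.

\bibitem{Matousek} J.~Matou\v sek, \textit{Using the Borsuk--Ulam theorem}, Springer, Berlin, 2003.

\bibitem{Pach} J.~Pach, \textit{A problem of Ulam on planar graphs}, European J. Combin. \textbf{2} (1981), 357--361.

\bibitem{Whyburn} G.~T. Whyburn, \textit{Analytic topology}, American Mathematical Society, New York, 1942.

\end{thebibliography}

\end{document}
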